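\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[The range of the Bercovici-Pata bijection]{Unbounded Operator-Valued Monotone Convolution Semigroups and the Range of the Bercovici-Pata Bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

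\begin{abstract}
Anshelevich and Williams added monotone convolution to the operator-valued Bercovici-Pata bijection, for convergence of moments. We study the same question for weak convergence of unbounded distributions over a unital C$^*$-algebra $\B$. We prove that the monotone limit theorem is equivalent to the Boolean and free ones, with no assumption on the summands, under a determinacy condition on the limit. For limits with tails $O(T(r))$, where $T$ is decreasing and integrable, the equivalence holds if and only if $\int^\infty r^{-2}\log T(r)\,dr=-\infty$, for every $\B$ other than $\C$, $\C^2$ and $M_2(\C)$. In particular, it can fail for a limit with moments of all orders. We also show that the monotone Hin\v{c}in theorem, and the embedding of infinitely divisible distributions into semigroups, each hold for all unbounded distributions exactly when $\B$ is finite dimensional.
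\end{abstract}

\maketitle

\section{Introduction}

For identically distributed summands, classical, free, Boolean and monotone probability have the same limit theorems.

\begin{theorem}\label{scalar}
Let $\mu_n$ be probability measures on $\R$ and let $k_n\to\infty$. If one of the sequences $\mu_n^{*k_n}$, $\mu_n^{\boxplus k_n}$, $\mu_n^{\uplus k_n}$, $\mu_n^{\rhd k_n}$ converges weakly, then all four do, and their limits have the same L\'evy-Hin\v{c}in parameters.
\end{theorem}

The first three sequences were treated by Bercovici and Pata \cite{BP}, and the fourth by Anshelevich and Williams \cite{AW14}. Recently Soong and Hasebe \cite{SH} filled a gap in \cite{AW14} and proved the monotone Hin\v{c}in theorem: every weak limit of monotone powers is infinitely divisible. Such a measure belongs to a unique convolution semigroup, by the work of Belinschi \cite{Bel05}.

Over a C$^*$-algebra $\B$, the free and Boolean parts of Theorem~\ref{scalar} are due to Belinschi, Popa and Vinnikov \cite{BPV}. The monotone part and the embedding into semigroups are the two main results of \cite{AW16}. These theorems, like the later ones in \cite{Jek,JL}, concern distributions with moments of all orders, whereas Theorem~\ref{scalar} has no moment assumption. Unbounded $\B$-valued free convolution was studied by Williams \cite{Wil}. Davis, Jekel and Wang \cite{DJW} passed from Boolean convergence to convergence for general tree convolutions of unbounded scalar measures, and asked about the converse. Here too the converse, from monotone to Boolean convergence, is the difficult direction.

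We describe a distribution $\nu$ by its $F$-transform $F_\nu=\id+h_\nu$. The function $h_\nu$ ranges over the class $\Pk_0$ of non-commutative functions on the upper half plane with $\im h\ge0$ and $\|h(iy)\|=o(y)$. Convergence means pointwise norm convergence of $F$-transforms. Each $\Phi\in\Pk_0$ is the L\'evy-Hin\v{c}in parameter of three distributions $\nu_\uplus^\Phi$, $\nu_\boxplus^\Phi$, $\nu_\rhd^\Phi$. Precise definitions are in Sections~\ref{prelim} and~\ref{flows}.

Our hypothesis involves the number
\[
\alpha(\nu)=\liminf_{y\to\infty}\|F_\nu(iy)-iy\|,
\]
which measures the size of the mean, and the \emph{scalar distributions} $\nu_{\varphi,b}$. These are indexed by self-adjoint $b\in M_d(\B)$ and states $\varphi$ on $M_d(\B)$, $d\ge1$. If $\nu$ is the distribution of $X$ with respect to $E$, then $\nu_{\varphi,b}$ is the law of $X-b$ in the state $\varphi\circ E$. The hypothesis is the following.
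\begin{enumerate}
\item[(D)] $\alpha(\nu)<\infty$, and each $\nu_{\varphi,b}$ is determined among probability measures by its Fourier transform on the interval $\{s:100\,\alpha(\nu)|s|<1\}$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\B$ be a unital C$^*$-algebra, and let $\nu$ be a limit of monotone convolution powers, with exponents tending to infinity, which satisfies \textup{(D)}. Then $\nu=\nu_\rhd^\Phi$ for exactly one $\Phi\in\Pk_0$. For arbitrary distributions $\mu_n$ and integers $k_n\to\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item $k_nh_{\mu_n}\to\Phi$.
\item \textup{(Boolean)} $\mu_n^{\uplus k_n}\to\nu_\uplus^\Phi$.
\item \textup{(Free)} $\mu_n^{\boxplus k_n}\to\nu_\boxplus^\Phi$.
\item \textup{(Monotone)} $\mu_n^{\rhd k_n}\to\nu$.
\end{enumerate}
\end{theorem}

Condition (D) holds for every bounded distribution. It holds whenever $\alpha(\nu)=0$, which covers centered distributions with uniformly integrable tails. It also holds when the mean is finite and each $\nu_{\varphi,b}$ is determined by its moments, or has one rapidly decreasing tail; see Corollary~\ref{cases}.

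Call $\nu$ \emph{rigid} if $\mu_n^{\rhd k_n}\to\nu$, $k_n\to\infty$, always implies that $\mu_n^{\uplus k_n}$ converges. Thus (D) implies rigidity. In terms of tails, this criterion is optimal.

\begin{theorem}\label{sharp}
Suppose that $\B$ is not isomorphic to $\C$, $\C^2$ or $M_2(\C)$. Let $T:[0,\infty)\to(0,1]$ be non-increasing and integrable. Consider the distributions $\nu$ such that $\nu_{\varphi,b}(\{|x|>r\})=O(T(r))$ as $r\to\infty$, for each pair $(\varphi,b)$. All of them are rigid if and only if
\begin{equation}\label{logint}
\int_1^\infty\frac{\log T(r)}{r^2}\,dr=-\infty.
\end{equation}
\end{theorem}

So the bijection holds for limits with tails $e^{-r/\log r}$ and can fail for tails $e^{-r/\log^2r}$. We also show that for every $\B\ne\C$ neither half of (D) suffices by itself. The last theorem determines when the results of Soong-Hasebe and Belinschi extend to all $\B$-valued distributions.

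\begin{theorem}\label{embedding}
For a unital C$^*$-algebra $\B$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\B$ is finite dimensional.
\item Every limit of powers $\mu_n^{\rhd k_n}$, $k_n\to\infty$, is $\rhd$-infinitely divisible.
\item Every $\rhd$-infinitely divisible distribution belongs to a continuous monotone convolution semigroup.
\end{enumerate}
\end{theorem}

By Theorem~\ref{main}, distributions satisfying (D) obey (b) and (c) over every $\B$. Condition (D) is not necessary for an individual distribution to be rigid, as the case $\B=\C$ shows, and we have not optimized the constant $100$. Condition \eqref{logint} is sufficient over every $\B$, but we do not know the exact threshold for $\C^2$ and $M_2(\C)$.

Section~\ref{prelim} contains definitions and basic estimates. In Section~\ref{flows} we construct the semigroups and show that the time-one map determines a semigroup up to an error which is exponentially small at infinity. In Section~\ref{bijection} this error is interpreted as a gap in a Fourier spectrum, which gives Theorem~\ref{main}. Sections~\ref{examples} and~\ref{divisible} prove Theorems~\ref{sharp} and~\ref{embedding}. Two facts about measures on the line are proved in the Appendix.

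\section{Preliminaries}\label{prelim}

Let $H_d$ be the set of $b\in M_d(\B)$ with $\im b\ge\epsilon$ for some $\epsilon>0$, and let $H=\bigsqcup_dH_d$. A \emph{non-commutative function} on $H$ maps $H_d$ into $M_d(\B)$ and respects direct sums and similarities by scalar matrices \cite{KVV}. Let $\Pk$ be the set of analytic non-commutative functions $h$ on $H$ with $\im h\ge0$. Put
\[
|h|_y=\|h(iy)\|,\qquad \Pk_0=\{h\in\Pk:|h|_y=o(y)\text{ as }y\to\infty\}.
\]
The number $|h|_y$ does not depend on the matrix size. Convergence in $\Pk$ always means pointwise convergence in norm. A subset of $H_d$ is \emph{inner} if it is bounded and $\im b\ge\epsilon$ on it for a single $\epsilon>0$. In each matrix size we write
\[
D_y=\{b:\|b-iy\|\le y/2\},\qquad D_y'=\{b:\|b-iy\|\le y/4\}.
\]

The following Schwarz-Pick inequality and its proof are taken from Belinschi \cite[Proposition~3.1]{Bel17}.

\begin{lemma}\label{SP}
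Let $h\in\Pk$ and $b,b'\in H_d$, with $\im b\ge s>0$ and $\im b'\ge s'>0$. Put $\kappa=\|b-b'\|/\sqrt{ss'}$. Then
\[
\|h(b)-h(b')\|\le\kappa\,\|\im h(b)\|^{1/2}\|\im h(b')\|^{1/2},\qquad
\|h(b)\|\le(1+\kappa)^2\|h(b')\|.
\]
In particular, on $D_y$ the function $h$ is bounded by $3|h|_y$ and has Lipschitz constant at most $6|h|_y/y$. On any inner set $S$, its bound and its Lipschitz constant are at most $C(S,y)|h|_y$.
\end{lemma}

\begin{proof}
If $t>0$ and $t\kappa<2$, the matrix $W=\left(\begin{smallmatrix}b&t(b-b')\\0&b'\end{smallmatrix}\right)$ lies in $H_{2d}$. It is similar to $b\oplus b'$, so $h(W)=\left(\begin{smallmatrix}h(b)&t(h(b)-h(b'))\\0&h(b')\end{smallmatrix}\right)$. Positivity of $\im h(W)$ gives the first inequality. It follows that $\|h(b)\|\le\|h(b')\|+\kappa\|h(b)\|^{1/2}\|h(b')\|^{1/2}$, which gives the second. For $b\in D_y$ and $b'=iy$ we may take $\kappa\le1/\sqrt2$.
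\end{proof}

\begin{lemma}\label{Vitali}
Let $(h_n)$ be a sequence in $\Pk$ which is bounded at one point. Suppose that for each $d$ it converges either on a non-empty open subset of $H_d$, or at all points $s+i$ with $s=s^*\in M_d(\B)$. Then it converges to an element of $\Pk$. If $\dim\B<\infty$, every sequence in $\Pk$ which is bounded at one point has a convergent subsequence.
\end{lemma}

\begin{proof}
By Lemma~\ref{SP} the sequence is uniformly bounded on inner sets. Given $b\in H_d$, take a complex line through $b$ meeting the open set, or in the second case the line $\zeta\mapsto\re b+i+\zeta(\im b-1)$. Its intersection with $H_d$ is convex, and $h_n$ converges on a subset with an accumulation point. Vitali's theorem for vector-valued functions \cite[Theorem~3.14.1]{HP} gives convergence at $b$. A locally bounded pointwise limit of analytic functions is analytic. The last assertion is Montel's theorem with a diagonal argument.
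\end{proof}

\begin{definition}
A ($\B$-valued) \emph{distribution} $\mu$ is given by a function $h_\mu\in\Pk_0$. Its $F$-transform and Cauchy transform are $F_\mu=\id+h_\mu$ and $G_\mu(b)=F_\mu(b)^{-1}$. We write $\mu_n\to\mu$ if $h_{\mu_n}\to h_\mu$. For self-adjoint $b\in M_d(\B)$ and a state $\varphi$ on $M_d(\B)$, the probability measure $\mu_{\varphi,b}$ is defined by
\[
\int_\R\frac{d\mu_{\varphi,b}(x)}{z-x}=\varphi(G_\mu(b+z)),\qquad z\in\C^+.
\]
\end{definition}

The measure exists because $\im G_\mu\le0$ and, by Lemma~\ref{SP}, $iyG_\mu(b+iy)\to1$. For $\B=\C$ we recover all probability measures, with weak convergence. In general the definition includes the exponentially bounded distributions of \cite{AW16}. It also includes $G(b)=E[(b-X)^{-1}]$ for an unbounded self-adjoint $X$ such that $\|E[1_{\{|X|>r\}}]\|\to0$ as $r\to\infty$.

Monotone convolution and Boolean powers are defined by
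\[
F_{\mu\rhd\nu}=F_\mu\circ F_\nu,\qquad h_{\mu^{\uplus k}}=kh_\mu.
\]
Lemma~\ref{SP} shows that $h_\nu+h_\mu\circ F_\nu\in\Pk_0$, so the first formula defines a distribution. We let $\nu_\uplus^\Phi$ be the distribution with $h=\Phi$. Free powers are defined through the usual subordination equation, for which we need a routine lemma.

\begin{lemma}\label{free}
For $\Phi\in\Pk_0$ there is a unique $g=\mathcal S(\Phi)\in\Pk_0$ with $g=\Phi\circ(\id+g)$. The map $\mathcal S$ is injective. A sequence $\Phi_n$ converges in $\Pk_0$ if and only if $\mathcal S(\Phi_n)$ does, and then $\mathcal S(\lim\Phi_n)=\lim\mathcal S(\Phi_n)$.
\end{lemma}

\begin{proof}
If $h\in\Pk$, $|h|_y\le y/12$ and $b\in D'_y$, then by Lemma~\ref{SP} the maps $w\mapsto b\pm h(w)$ are $\frac12$-contractions of $D_y$. Hence the iterates $g_0=0$, $g_{j+1}=\Phi\circ(\id+g_j)$ converge on $D'_y$ for large $y$, and $|g_j|_y\le3|\Phi|_y$. By Lemma~\ref{Vitali} they converge to a solution $g\in\Pk_0$. Any two solutions agree on $D'_y$ for large $y$, hence everywhere. If $\Phi_n\to\Phi$, the fixed points of the contractions converge on $D_y'$, and Lemma~\ref{Vitali} gives $\mathcal S(\Phi_n)\to\mathcal S(\Phi)$.

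Conversely, let $g_n=\mathcal S(\Phi_n)\to g\in\Pk_0$. Since $\Phi_n(b+g_n(b))=g_n(b)$, Lemma~\ref{SP} shows that the $\Phi_n$ are uniformly Lipschitz on inner sets and that $\Phi_n(b+g(b))\to g(b)$. For large $y$, the image of $D_y$ under $\id+g$ contains $D'_y$. So $\Phi_n$ converges to some $\Phi\in\Pk$ with $|\Phi|_y\le3|g|_y$ for large $y$. The same inclusion shows that $\mathcal S$ is injective.
\end{proof}

We let $\nu_\boxplus^\Phi$ be the distribution with $h=\mathcal S(\Phi)$; its Voiculescu transform is $-\Phi$. For $k\ge2$ we put
\begin{equation}\label{freepower}
h_{\mu^{\boxplus k}}=\tfrac{k}{k-1}\,\mathcal S\bigl((k-1)h_\mu\bigr).
\end{equation}
This multiplies the Voiculescu transform by $k$, so it agrees with the usual free power.

\section{L\'evy-Hin\v{c}in Representations and Time-One Maps}\label{flows}

We first construct the semigroup generated by $\Phi\in\Pk_0$. This extends the construction in \cite[Section~3]{AW16}, where the generator has the opposite sign and is bounded on each set $\im b>\epsilon$.

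\begin{proposition}\label{Euler}
For $\Phi\in\Pk_0$, the equation $\partial_tF_t(b)=\Phi(F_t(b))$, $F_0(b)=b$, has a unique solution $F_t=e^{t\Phi}$ for $t\ge0$. These maps are the $F$-transforms of a continuous monotone convolution semigroup.

Suppose $|\Phi|_y\le y/6$, and let $b\in H$. There are an inner set $S$ and a constant $C$, depending only on $b$ and $y$, with the following properties. For $t=j\delta\le1$, the points $e^{t\Phi}(b)$ and $(\id+\delta\Phi)^{\circ j}(b)$ lie in $S$, are within $C\delta$ of each other, and are within $Ct^2$ of $b+t\Phi(b)$.
\end{proposition}

\begin{proof}
Fix $L>0$ and $y$ with $|\Phi|_y\le y/(6L)$. Let $\id+g$ be a composition of maps $\id+\delta_l\Phi$ with $\delta_l>0$ and $\sum\delta_l=t\le L$. Then $g\in\Pk$. Since $\|\Phi\|\le3|\Phi|_y$ on $D_y$, induction shows that the successive images of $iy$ stay in $D_y$ and that
\begin{equation}\label{growth}
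|g|_y\le3t|\Phi|_y\le y/2.
\end{equation}
By Lemma~\ref{SP}, $\|g(b)\|\le R$, where $R$ depends only on $b$ and $y$. Thus every Euler polygon starting at $b$ stays, up to time $L$, in the closed convex inner set
\[
S=\{x:\im x\ge\im b,\ \|x-b\|\le R\}.
\]
On $S$ the function $\Phi$ is bounded and Lipschitz, with constants depending only on $b,y,L$. By Gronwall's inequality the polygons converge to the unique solution, with error of the order of the step. The bound $Ct^2$ holds because $\Phi$ varies by $O(t)$ along the polygon or the orbit up to time $t$. Finally, $e^{t\Phi}-\id\in\Pk$ by Lemma~\ref{Vitali}. It satisfies \eqref{growth} for all large $y$, so it lies in $\Pk_0$.
\end{proof}

We let $\nu_\rhd^\Phi$ be the distribution with $F$-transform $e^\Phi$.

\begin{corollary}\label{forward}
If $k_n\to\infty$ and $k_nh_{\mu_n}\to\Phi\in\Pk_0$, then $\mu_n^{\rhd k_n}\to\nu_\rhd^\Phi$.
\end{corollary}

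\begin{proof}
Put $\Phi_n=k_nh_{\mu_n}$ and choose $y$ with $|\Phi|_y<y/6$. By Proposition~\ref{Euler}, $F_{\mu_n}^{\circ k_n}(b)-e^{\Phi_n}(b)=O(1/k_n)$. The $\Phi_n$ are uniformly bounded and Lipschitz on $S$. Gronwall's inequality bounds $\|e^{\Phi_n}(b)-e^{\Phi}(b)\|$ by a constant times $\int_0^1\|(\Phi_n-\Phi)(e^{t\Phi}(b))\|\,dt$, which tends to $0$.
\end{proof}

The next lemma bounds a root in terms of its power. A scalar estimate of this kind, also based on the Schwarz-Pick inequality, is Step~1 in \cite[Section~3]{SH}. That argument divides by the increments of the orbit. We use instead the fact that a map commutes with its iterates.

\begin{lemma}\label{tight}
Let $h\in\Pk$, $k\ge1$ and $g=(\id+h)^{\circ k}-\id$. If $|g|_y\le y/2$, then $k|h|_y\le2|g|_y$.
\end{lemma}

\begin{proof}
Put $g_j=(\id+h)^{\circ j}-\id\in\Pk$ and $b_j=iy+g_j(iy)$. For $0\le j<k$,
\[
h(b_j)-h(b_0)=g_j(b_1)-g_j(b_0).
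\]
The imaginary parts of the $b_j$ increase. Hence $\im g_j(b_0)=\im(b_j-b_0)$ and $\im g_j(b_1)=\im(b_{j+1}-b_1)$ both lie between $0$ and $\im g(iy)$. Lemma~\ref{SP}, applied to $g_j$, gives
\[
\|h(b_j)-h(b_0)\|\le|h|_y|g|_y/y\le|h|_y/2.
\]
Summing over $j$, we get $\|g(iy)-kh(iy)\|\le k|h|_y/2$.
\end{proof}

\begin{corollary}\label{bounded}
Suppose $\mu_n^{\rhd k_n}\to\nu$ with $k_n\to\infty$, and put $\Phi_n=k_nh_{\mu_n}$. Then $\limsup_n|\Phi_n|_y\le2|h_\nu|_y$ for all large $y$, and $e^{\Phi_n}\to F_\nu$. If a subsequence of $(\Phi_n)$ converges to $\Phi\in\Pk$, then $\Phi\in\Pk_0$ and $\nu=\nu_\rhd^\Phi$.
\end{corollary}

\begin{proof}
The bound is Lemma~\ref{tight}. It allows us to apply Proposition~\ref{Euler} with one $y$ for all large $n$, which gives $e^{\Phi_n}\to F_\nu$. It also shows that $\Phi\in\Pk_0$, so Corollary~\ref{forward} applies.
\end{proof}

\begin{corollary}\label{generator}
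Every continuous monotone convolution semigroup $(\nu_t)_{t\ge0}$ has the form $F_{\nu_t}=e^{t\Phi}$ with $\Phi\in\Pk_0$.
\end{corollary}

\begin{proof}
Put $\Phi_n=nh_{\nu_{1/n}}$. By Lemma~\ref{tight}, $|\Phi_n|_y\le2|h_{\nu_1}|_y$ for all $n$ and all large $y$. Since $\id+\Phi_n/n=(\id+\Phi_{nl}/(nl))^{\circ l}$, Proposition~\ref{Euler} gives $\|\Phi_n(b)-\Phi_{nl}(b)\|\le C/n$ uniformly in $l$. So $(\Phi_n)$ is pointwise Cauchy, and its limit $\Phi$ is in $\Pk_0$. Corollary~\ref{forward} gives the formula for rational $t$, and continuity gives the rest.
\end{proof}

As we shall see, $e^\Phi$ need not determine $\Phi$. It does so up to an exponentially small error. Errors of this kind are familiar from Neishtadt's averaging theorem \cite{Nei}, and the idea of recovering a flow by interpolating the iterates of a map is that of Gelfreich and Vieiro \cite{GV}.

\begin{proposition}\label{gap}
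Let $\Phi_n,\Psi_n\in\Pk_0$, and suppose that $e^{\Phi_n}$ and $e^{\Psi_n}$ both converge to $F_\nu$. Let $A>0$ and $y\ge24A$ be such that $|\Phi_n|_y\le A$ and $|\Psi_n|_y\le A$ for all large $n$. Then
\[
\limsup_{n\to\infty}\|e^{t\Phi_n}(b)-e^{t\Psi_n}(b)\|\le y\,2^{-y/(24A)},\qquad b\in D'_y,\quad 0\le t\le1.
\]
\end{proposition}

\begin{proof}
Put $R=y/(12A)\ge2$. On $D_y$ the vector fields are Lipschitz and bounded by $3A$. By Picard iteration, both orbits of $b$ extend analytically to complex times $|\zeta|<R$ and stay within $y/4$ of $b$. Their difference $u_n(\zeta)$ is bounded by $y/2$.

By Lemma~\ref{SP}, the maps $e^{\Phi_n}$ and $e^{\Psi_n}$ are uniformly Lipschitz on inner sets. So their $l$-th iterates converge to $F_\nu^{\circ l}$, and $u_n(l)\to0$ for $l=1,\dots,N$, where $N=\lfloor R/2\rfloor$.

Choose functionals $L_n$ of norm one with $L_n(u_n(t))=\|u_n(t)\|$. Along a subsequence which realizes the upper limit, $L_n\circ u_n$ converges to an analytic function $u$ with $|u|\le y/2$ and $u(1)=\dots=u(N)=0$. Dividing by a Blaschke product, we obtain
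\[
|u(t)|\le\frac y2\prod_{l=1}^N\frac{R(l-t)}{R^2-lt}\le\frac y2\prod_{l=1}^N\frac lR\le\frac y2\,2^{-N}\le y\,2^{-R/2}.\qedhere
\]
\end{proof}

\section{The Bercovici-Pata Bijection}\label{bijection}

\begin{proposition}\label{rigid}
Suppose that $\nu$ satisfies \textup{(D)} and that $\mu_n^{\rhd k_n}\to\nu$ with $k_n\to\infty$. Then $\Phi_n=k_nh_{\mu_n}$ converges in $\Pk_0$.
\end{proposition}

\begin{proof}
Fix a self-adjoint $b\in M_d(\B)$ and $t\in(0,1]$. We first show that $e^{t\Phi_n}(b+i)$ is a Cauchy sequence. Take any two sequences of indices $n(j),n'(j)\to\infty$, and put
\[
K_j=\bigl(e^{\Phi_{n(j)}}-e^{t\Phi_{n(j)}}\bigr)+e^{t\Phi_{n'(j)}}.
\]
By Corollary~\ref{bounded}, $e^{\Phi_{n(j)}}\to F_\nu$. So we must show that $K_j(b+i)\to F_\nu(b+i)$. Imaginary parts increase along a flow, and therefore $\im K_j(b+z)\ge\im z$. Hence $K_j(b+z)$ is invertible and $\|K_j(b+z)^{-1}\|\le1/\im z$. It is enough to show that $\Delta_j(i)\to0$, where
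\[
\Delta_j(z)=K_j(b+z)^{-1}-G_\nu(b+z).
\]

Suppose not. The numerical radius is at least half the norm. So after passing to a subsequence, there are states $\varphi_j$ on $M_d(\B)$ with $|\varphi_j(\Delta_j(i))|\ge\epsilon>0$. Take limits along a free ultrafilter. The states converge weak-$*$ to a state $\varphi$. The functions $\varphi_j(K_j(b+z)^{-1})$ converge to an analytic function on $\C^+$ with non-positive imaginary part and modulus at most $1/\im z$. This is the Cauchy transform $G_\lambda$ of a positive measure $\lambda$ of mass at most one. Thus
\[
f(z):=G_\lambda(z)-G_{\nu_{\varphi,b}}(z)=\lim\varphi_j(\Delta_j(z)),\qquad|f(i)|\ge\epsilon.
\]

Let $A>2\alpha(\nu)$. There are arbitrarily large $y$ with $2|h_\nu|_y<A$, and for these Corollary~\ref{bounded} gives $|\Phi_n|_y\le A$ for all large $n$. If also $y\ge8\|b\|$ and $|z-iy|\le y/8$, then $b+z\in D'_y$. For large such $y$, Proposition~\ref{gap} and the resolvent identity give
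\[
|f(z)|\le\frac{\limsup_j\|K_j(b+z)-F_\nu(b+z)\|}{(\im z)^2}\le2^{-y/(24A)},\qquad|z-iy|\le y/8.
\]
By Lemma~\ref{PW}, the Fourier transforms of $\lambda$ and $\nu_{\varphi,b}$ agree for
\[
|s|\le\frac{\log2}{12A\log17},\qquad\text{and in particular for }|s|\le\frac1{50A}.
\]
Letting $A\downarrow2\alpha(\nu)$, we see that they agree whenever $100\,\alpha(\nu)|s|<1$. In particular $\lambda$ is a probability measure. By (D), $\lambda=\nu_{\varphi,b}$, which contradicts $f(i)\ne0$.

So $e^{t\Phi_n}(b+i)$ is Cauchy for every $t\in(0,1]$. By Proposition~\ref{Euler}, for all large $n$ and all such $t$,
\[
\Bigl\|\Phi_n(b+i)-\frac{e^{t\Phi_n}(b+i)-(b+i)}t\Bigr\|\le Ct.
\]
Hence $\Phi_n(b+i)$ is Cauchy as well. Since $b$ and $d$ were arbitrary, Lemma~\ref{Vitali} and Corollary~\ref{bounded} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{rigid} and Corollary~\ref{bounded}, $\nu=\nu_\rhd^\Phi$ for some $\Phi\in\Pk_0$. Suppose that also $\nu=\nu_\rhd^\Psi$. Let $h_{\mu_n}$ be $\Phi/n$ for even $n$ and $\Psi/n$ for odd $n$. Then $\mu_n^{\rhd n}\to\nu$ by Corollary~\ref{forward}, so Proposition~\ref{rigid} forces $\Phi=\Psi$.

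Statements (a) and (b) are the same by definition, and they are equivalent to (c) by Lemma~\ref{free} and \eqref{freepower}. Corollary~\ref{forward} shows that (a) implies (d). If (d) holds, then by Proposition~\ref{rigid} and Corollary~\ref{bounded} the sequence $k_nh_{\mu_n}$ converges to a generator of $\nu$, which must be $\Phi$.
\end{proof}

\begin{corollary}\label{cases}
A distribution $\nu$ satisfies \textup{(D)}, and so is rigid, in each of the following cases.
\begin{enumerate}[(a)]
\item $\alpha(\nu)=0$. This holds if the measures $\nu_{\varphi,0}$, for states $\varphi$ on $\B$, are centered and uniformly integrable.
\item $\alpha(\nu)<\infty$, and each $\nu_{\varphi,b}$ is determined by its moments or satisfies
\[
\int_1^\infty\frac{\log\nu_{\varphi,b}(\{x>r\})}{r^2}\,dr=-\infty\quad\text{or}\quad\int_1^\infty\frac{\log\nu_{\varphi,b}(\{x<-r\})}{r^2}\,dr=-\infty.
\]
The condition $\alpha(\nu)<\infty$ holds if each $\nu_{\varphi,0}$ has a finite first moment.
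\end{enumerate}
\end{corollary}

\begin{proof}
If $\alpha(\nu)=0$, the interval in (D) is all of $\R$. Moments are determined by the Fourier transform near $0$, and the tail conditions are covered by Lemma~\ref{Levinson}. For the statements about $\alpha(\nu)$, put $w_y=iy(iyG_\nu(iy)-1)$. Then $h_\nu(iy)=-w_y(1+w_y/(iy))^{-1}$, and
\[
\varphi(w_y)=\int\frac{iyx}{iy-x}\,d\nu_{\varphi,0}(x)=\int\Bigl(x+\frac{x^2}{iy-x}\Bigr)\,d\nu_{\varphi,0}(x).
\]
If all first moments are finite, then $w_y$ is weakly bounded, hence bounded. In the centered uniformly integrable case, $\varphi(w_y)\to0$ uniformly in $\varphi$, so $w_y\to0$.
\end{proof}

\section{Sharpness}\label{examples}

If $F_\nu=e^{\Phi^+}=e^{\Phi^-}$ with $\Phi^+\ne\Phi^-$, then $\nu$ is not rigid: alternate between $\Phi^+/n$ and $\Phi^-/n$ as above. We construct such pairs by adding an oscillating term which averages to zero in unit time.

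Throughout this section and the next, $K$ is the spectrum of a self-adjoint element of $\B$, and we regard $C(K)$ as a unital subalgebra of $\B$. For a point $q_j\in K$, let $\chi_j$ be a state on $\B$ extending evaluation at $q_j$. Applied entrywise, $\chi_j$ maps $H_d$ into the scalar matrices $x$ with $\im x>0$. A \emph{Pick function} is an analytic $g$ on $\C^+$ with $\im g\ge0$. By the Nevanlinna representation, $\im g(x)\ge0$ for such matrices $x$. Hence $b\mapsto g(\chi_j(b))\otimes c$ belongs to $\Pk$ for every $c\ge0$ in $\B$. Note also that $\|e^{ix}\|\le1$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Under \eqref{logint}, Corollary~\ref{cases}(b) applies. Suppose then that the integral is finite, and put
\[
p(x)=\int_{|x|}^{|x|+1}\frac{T(2s)}{1+s^2}\,ds,\qquad f(z)=\frac1\pi\int_\R\frac{p(s)}{s-z}\,ds.
\]
The function $p$ is Lipschitz and satisfies
\[
\frac{T(2|x|+2)}{1+(|x|+1)^2}\le p(x)\le\frac{T(2|x|)}{1+x^2}.
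\]
So $f$ is a bounded Pick function, continuous up to $\R$, where $\im f=p$. Moreover $\log p(x)/(1+x^2)$ is integrable. As in Krein's condition for an indeterminate moment problem, this yields an outer function $\rho\in H^\infty(\C^+)$ with $|\rho|^2=p$ almost everywhere on $\R$.

For a scalar matrix $x$ with $\im x>0$, consider the map
\[
u\mapsto\frac1\pi\int_\R u(s)\,\im\bigl[(s-x)^{-1}\bigr]\,ds
\]
on $L^\infty(\R)$. It is unital and positive. It sends $\rho$ to $\rho(x)$, by Cauchy's formula, and it sends $p$ to $\im f(x)$. By the Kadison-Schwarz inequality, both $\rho(x)^*\rho(x)$ and $\rho(x)\rho(x)^*$ are at most $\im f(x)$. Therefore, for every contraction $U$ and vector $\xi$,
\begin{equation}\label{dom}
|\langle\rho(x)U\rho(x)\xi,\xi\rangle|\le\|\rho(x)\xi\|\,\|\rho(x)^*\xi\|\le\langle\im f(x)\xi,\xi\rangle.
\end{equation}

The assumption on $\B$ says that $K$ can be chosen to contain three points $q_0,q_1,q_2$. Take $a,c\in C(K)$ with values in $[0,1]$ such that $a(q_0)=c(q_2)=1$ and $a(q_1)=c(q_0)=c(q_1)=0$. Writing $x_j=\chi_j(b)$, define
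\[
\Phi^\pm(b)=a+\bigl(f(x_1)\pm\rho(x_1)\,e^{2\pi ix_0}\rho(x_1)\bigr)\otimes c.
\]
By \eqref{dom} these are elements of $\Pk_0$, and they are distinct. Along either flow, $x_1$ is constant and $x_0$ becomes $x_0+t$. Since $\int_0^1e^{2\pi i(x_0+t)}\,dt=0$, the two time-one maps are equal to
\[
F_\nu(b)=b+a+f(\chi_1(b))\otimes c.
\]
So $\nu$ is not rigid.

It remains to estimate the tails. Let $b$ be self-adjoint. The eigenvalues $\lambda_l$ of $\chi_1(b)$ lie in $[-\|b\|,\|b\|]$, and $\|f(z+\chi_1(b))\|\le\sup|f|$. So $G=G_\nu(b+z)$ extends continuously to real $z$ with $|z|\ge2\|b\|+\sup|f|+2$, and $\|G\|\le1$ there. For such $z$,
\[
-\im G=G^*\bigl(p(z+\chi_1(b))\otimes c\bigr)G\le\max_lp(z+\lambda_l)\le\frac{4T(|z|)}{z^2}.
\]
By Stieltjes inversion, $\nu_{\varphi,b}(\{|x|>r\})\le T(r)$ for all large $r$.
\end{proof}

\begin{remark}
For $\B=\C^3$ this counterexample consists of distributions of self-adjoint operators. Write $\rho(z)=\int_0^\infty g(s)e^{isz}\,ds$ with $g\in L^2$. Let $b=(b_0,b_1,b_2)$ act on $L^2(\R)$ as multiplication by $b_0$ on $[0,2\pi]$ and by $b_1$ elsewhere. Let $v^\pm(s)$ equal $g(-s)$ for $s<0$, vanish on $[0,2\pi]$, and equal $\pm i\,\overline{g(s-2\pi)}$ for $s>2\pi$. With $P=-i\,d/ds$, solving a first order equation gives
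\[
\langle(P-b)^{-1}v^\pm,v^\pm\rangle=f(b_1)\pm\rho(b_1)e^{2\pi ib_0}\rho(b_1).
\]
So the last coordinate of the distribution with $h=\Phi^\pm/n$ is realized on $\C\oplus L^2(\R)$ by coupling $0\oplus P$ through the vector $v^\pm/\sqrt n$, with $b$ acting on $\C$ as $b_2$. The other two coordinates are constants.
\end{remark}

Next we show that neither half of (D) can be dropped.

\begin{proposition}
Let $\B\ne\C$.
\begin{enumerate}[(a)]
\item For every $\epsilon>0$ there is a non-rigid $\nu$ with $\alpha(\nu)\le2\epsilon$.
\item There is a non-rigid $\nu$ such that every $\nu_{\varphi,b}$ is supported on a half line, and so is determined by its Fourier transform on any neighborhood of $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $K$ with at least two points, $q_0\in K$, and a non-zero $c\in C(K)$ with $0\le c\le1$ and $c(q_0)=0$. Write $x=\chi_0(b)$.

(a) Let $\Phi^\pm(b)=\epsilon+i\epsilon(1\pm e^{2\pi ix/\epsilon})\otimes c$. Along both flows $x$ becomes $x+\epsilon t$, so $e^{\Phi^\pm}(b)=b+\epsilon(1+ic)$.

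(b) The function $V(z)=4\pi^2z/\log(1+z)$ is a Pick function, because $\log(1+z)/z=\int_0^1(1+sz)^{-1}ds$. Let $f_t$ be its flow and put $u(z)=\int_0^zdw/V(w)$, so that $u\circ f_t=u+t$. For $z=re^{i\vartheta}$ in the closed upper half plane,
\[
0\le2\pi\im u(z)=\frac1{2\pi}\int_0^r\arg(1+se^{i\vartheta})\,\frac{ds}s\le\frac14+\frac12\log^+r.
\]
Hence $\cos2\pi u(z)=O(1+|z|^{1/2})$. This function is real on $[-1,\infty)$. At $z=-r<-1$ we have $2\pi\im u=\frac12\log r$, so its imaginary part has modulus at most $\sinh(\frac12\log r)\le\sqrt{r-1}$. By the Phragm\'en-Lindel\"of principle,
\[
g^\pm(z)=\sqrt{1+z}\pm\cos2\pi u(z)
\]
are Pick functions. Put $\Phi^\pm(b)=V(x)\otimes1+g^\pm(x)\otimes c\in\Pk_0$. Along both flows $x$ becomes $f_t(x)$, and the cosine integrates to zero in unit time. Both time-one maps are therefore equal to
\[
F_\nu(b)=b+(f_1(x)-x)\otimes1+\Bigl(\int_0^1\sqrt{1+f_t(x)}\,dt\Bigr)\otimes c.
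\]
The maps $f_t$ extend analytically across $(0,\infty)$, where $f_t(z)\ge z$. So for self-adjoint $b$, the function $F_\nu(b+z)$ extends analytically to real $z>\|b\|$ and is positive and invertible there. Thus $\nu_{\varphi,b}$ is supported in $(-\infty,\|b\|]$, and Lemma~\ref{Levinson} applies.
\end{proof}

\section{Infinite Divisibility}\label{divisible}

We prove Theorem~\ref{embedding}. Recall that $\nu$ is $\rhd$-infinitely divisible if $\nu=\mu_n^{\rhd n}$ for some $\mu_n$, for every $n$. Suppose $\dim\B<\infty$ and $\mu_n^{\rhd k_n}\to\nu$. By Corollary~\ref{bounded} and Lemma~\ref{Vitali}, a subsequence of $k_nh_{\mu_n}$ converges, and so $\nu=\nu_\rhd^\Phi$ for some $\Phi$. This proves that (a) implies (b) and (c).

From now on $\dim\B=\infty$, so that $K$ can be chosen infinite. Choose distinct points $q_0,q_*,q_\infty,q_1,q_2,\dots$ of $K$ with $q_m\to q_\infty$. We may assume that a closed interval $I$ contains $q_\infty$ and all $q_m$, $m\ge1$, in its interior, and misses $q_0$ and $q_*$. Choose functions in $C(K)$ with values in $[0,1]$ as follows.
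\begin{itemize}
\item $c=1$ on $I\cap K$, and $c(q_0)=c(q_*)=0$.
\item $c_m(q_m)=1$ for $m\ge1$, and the $c_m$ have disjoint supports in $I\setminus\{q_\infty\}$.
\item $a$ and $a'$ vanish on $I\cap K$, $a(q_0)=a'(q_*)=1$, and $a(q_*)=a'(q_0)=0$.
\end{itemize}
We take for $\chi_\infty$ a weak-$*$ cluster point of the states $\chi_m$, and write
\[
x=\chi_0(b),\qquad w=\chi_\infty(b).
\]

Let $\tau>0$, and let $g_m$ be Pick functions with $\im g_m\le4$ which converge locally uniformly to the constant $i\tau$. Put $u_\tau(w)=-\int_0^\tau(w+it)^{-1}dt$ and
\[
h[\tau,g_m](b)=\tau a+i\tau c+\sum_{m\ge1}(g_m(x)-i\tau)\otimes c_m+u_\tau(w)\otimes a'.
\]
The series converges in norm because the supports are disjoint. Evaluating at points of $K$ shows that $\im h[\tau,g_m]\ge0$. Since $|g_m'(iy)|\le4/y$, we have $h[\tau,g_m]\in\Pk_0$. The map $\id+h[\tau,g_m]$ adds $\tau$ to $x$ and $i\tau$ to $w$. Hence
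\begin{equation}\label{iterate}
(\id+h[\tau,g_m])^{\circ n}=\id+h\Bigl[n\tau,\ \sum_{j=0}^{n-1}g_m(\cdot+j\tau)\Bigr].
\end{equation}

For a function $g$ on $\C^+$ write $g^\tau(z)=\int_0^\tau g(z+t)\,dt$. Let $p$ equal $4$ on $\Z+(-\frac18,\frac18)$ and $0$ elsewhere. For sets $E_m\subset\R$, define
\begin{align*}
\theta(z)&=\beta+\frac1\pi\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)p(s)\,ds,\\
\theta_m(z)&=\beta+\frac1\pi\int_{\R\setminus E_m}\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)p(s)\,ds.
\end{align*}
Since $p$ has period one and mean one, $\im\theta^1=1$. We choose $\beta\in\R$ so that $\theta^1=i$. We will use two choices of sets:
\[
\text{(I)}\quad E_m=(m,\infty),\qquad\qquad\text{(II)}\quad E_m=(1+\tfrac1m)\Z+(-\tfrac1m,\tfrac1m).
\]
In case (II), an interval of length at most one meets $E_m$ in measure at most $4/m$. So in both cases $\theta_m\to\theta$ locally uniformly, and we may define a distribution by
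\[
h_\nu=h[1,\theta_m^1].
\]
It satisfies $\chi_0(h_\nu(b))=1$, $\chi_m(h_\nu(b))=\theta_m^1(x)$, $\chi_\infty(h_\nu(b))=i$ and $\chi_*(h_\nu(b))=u_1(w)$.

\begin{lemma}\label{obstruction}
There is no $g\in\Pk$ such that $(\id+g)^{\circ2}=F_\nu$ and $\chi_m(g(b))=\theta_m^{1/2}(x)$ for all $m\ge1$ and $b\in H_1$.
\end{lemma}

\begin{proof}
Suppose there is. Passing to the cluster point gives $\chi_\infty(g(b))=\theta^{1/2}(x)$. Let $b_j=(\id+g)^{\circ j}(b)$. Imaginary parts increase along this orbit, so $\im(b_3-b_1)\le\im(b_4-b_0)$. That is,
\[
\im h_\nu(b_1)\le\im h_\nu(b_0)+\im h_\nu(b_2).
\]
Apply $\chi_*$, and put $\ell(w)=\im u_1(w)=\log|(w+i)/w|$. We get
\begin{equation}\label{ineq}
\ell\bigl(w+\theta^{1/2}(x)\bigr)\le\ell(w)+\ell(w+i).
\end{equation}
The function $\theta$ extends analytically across $(\frac18,\frac78)$, where it is real and strictly increasing. So there is $x_0\in(\frac18,\frac38)$ for which $\theta^{1/2}(x_0)$ is real and non-zero. Take $b=s+i\epsilon$, where $s\in C(K)$ is real, $s(q_0)=x_0$ and $s(q_\infty)=-\theta^{1/2}(x_0)$. As $\epsilon\downarrow0$, the left side of \eqref{ineq} tends to $+\infty$ and the right side stays bounded.
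\end{proof}

The next two propositions complete the proof of Theorem~\ref{embedding}. We use repeatedly that a real-valued analytic function on $H_1$ is constant.

\begin{proposition}
In case \textup{(I)}, $\nu$ is a limit of powers $\mu_n^{\rhd n}$ but has no monotone square root.
\end{proposition}

\begin{proof}
Let $h_{\mu_n}=h[1/n,g_m]$, where $g_m=\theta_m^{1/n}$ for $m\le n$ and $g_m=i/n$ for $m>n$. By \eqref{iterate},
\[
\|F_{\mu_n}^{\circ n}(b)-F_\nu(b)\|\le\sup_{m>n}\|\theta_m^1(x)-i\|\to0.
\]
Suppose $F_\nu=(\id+g)^{\circ2}$ with $g\in\Pk$. Then $0\le\im\chi_0\circ g\le\im\chi_0\circ h_\nu=0$, so $\chi_0\circ g$ is the constant $\frac12$. Fix $m$ and put $Q(b)=\chi_m(g(b))-\theta_m^{1/2}(x)$ on $H_1$. Then
\[
Q+Q\circ(\id+g)=0,
\]
and hence $Q\circ F_\nu=Q$. It follows that $\im Q(b)\ge-\im\theta_m^{1/2}(x+j)$ for all integers $j\ge0$. The right side tends to $0$ as $j\to\infty$, so $\im Q\ge0$. The displayed identity now shows that $Q$ is real, hence constant, hence zero. This contradicts Lemma~\ref{obstruction}.
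\end{proof}

\begin{proposition}
In case \textup{(II)}, $\nu$ is $\rhd$-infinitely divisible but belongs to no continuous monotone convolution semigroup.
\end{proposition}

\begin{proof}
Given $n$, put
\[
g_m=\theta_m^{1/n}\quad(m<16n),\qquad g_m=\frac in+\theta_m^{1/n}-\theta^{1/n}\quad(m\ge16n).
\]
For $m\ge16n$, $\im g_m$ is the Poisson integral of
\[
s\mapsto\frac1n-\int_0^{1/n}(p1_{E_m})(s+t)\,dt\ \in\ \Bigl[\frac1n-\frac{16}m,\ \frac1n\Bigr].
\]
So all $g_m$ are Pick functions with $\im g_m\le4$, and $g_m\to i/n$. Since $\theta^1=i$, we have $\sum_{j<n}g_m(\cdot+j/n)=\theta_m^1$ for every $m$. By \eqref{iterate}, $h[1/n,g_m]$ defines an $n$-th root of $\nu$.

Suppose $\nu$ belongs to a continuous semigroup. By Corollary~\ref{generator}, $F_\nu=e^\Psi$ for some $\Psi\in\Pk_0$. For $b\in H_1$ put $b_t=e^{t\Psi}(b)$. From $\int_0^1\chi_0(\Psi(b_t))\,dt=1$ and $\im\Psi\ge0$, we see that $\chi_0\circ\Psi$ is real, hence equal to $1$. Thus $\chi_0(b_t)=x+t$.

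Fix $m$ and put $Q(b)=\chi_m(\Psi(b))-\theta_m(x)$. Then
\begin{equation}\label{meanzero}
\int_0^1Q(b_t)\,dt=0\qquad\text{for all }b\in H_1.
\end{equation}
Replacing $b$ by $b_s$ and differentiating in $s$ gives $Q(b_{s+1})=Q(b_s)$. Therefore $\im Q(b)\ge-\im\theta_m(x+j)$ for all integers $j\ge0$.

Modulo one, the centers of the intervals forming $E_m$ run periodically through all multiples of $1/m$. So we can choose $j\ge0$ such that the interval of radius $1/(2m)$ about $\re x+j$ lies in $E_m$. Estimating the Poisson integral outside this interval, we obtain
\[
\im Q(b)\ge-\min(4,\,6m\im x).
\]
The harmonic function $z\mapsto\im Q(\re b+z\im b)$ on $\C^+$ is thus bounded below and has non-negative lower limits on $\R$. By the minimum principle it is non-negative, and $z=i$ gives $\im Q(b)\ge0$.

Now \eqref{meanzero} shows that $Q$ is real, hence constant, hence zero. So $\chi_m(\Psi(b))=\theta_m(x)$ for all $m$, and $g=e^{\Psi/2}-\id$ contradicts Lemma~\ref{obstruction}.
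\end{proof}

\appendix

\section{Spectral Gaps of Measures on the Line}

The first lemma is a variant of the Paley-Wiener theorem.

\begin{lemma}\label{PW}
Let $\lambda,\lambda'$ be positive measures of mass at most one, let $f=G_\lambda-G_{\lambda'}$, and let $\kappa>0$. Suppose that for arbitrarily large $y$ we have $|f|\le e^{-\kappa y}$ on the disc $|z-iy|\le y/8$. Then the Fourier transforms of $\lambda$ and $\lambda'$ agree on $[-\tau,\tau]$, where $\tau=2\kappa/\log17$.
\end{lemma}

\begin{proof}
The subharmonic function $\log|f/2|$ is non-positive on the half plane $\im z>1$. The Green function of this half plane with pole at $iy$ is
\[
\gamma_y(z)=\log\Bigl|\frac{z+i(y-2)}{z-iy}\Bigr|,
\]
and $\gamma_y\le\log17$ on the boundary of the disc. By the maximum principle, $\log|f/2|\le-\kappa y\gamma_y/\log17$ outside the disc. Since $y\gamma_y(z)\to2(\im z-1)$ as $y\to\infty$, the function $e^{-i\tau z}f(z)$ is bounded for $\im z>1$.

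Put $v(s)=\int e^{-isx}\,d(\lambda-\lambda')(x)$, so that $f(z)=-i\int_0^\infty e^{isz}v(s)\,ds$. The entire function $\int_0^\tau e^{i(s-\tau)z}v(s)\,ds$ is clearly bounded for $\im z\le1$. For $\im z>1$ it differs from $ie^{-i\tau z}f(z)$ by a bounded function. So it is constant, and it tends to $0$ as $z\to-i\infty$. Hence $v=0$ on $[0,\tau]$, and $v(-s)=\overline{v(s)}$ gives the rest.
\end{proof}

We use Levinson's gap theorem \cite{Lev} in the form stated in \cite[Section~4.2]{Pol}: \emph{if the Fourier transform of a finite measure $\sigma$ vanishes on an interval, and $\int_1^\infty r^{-2}\log|\sigma|((r,\infty))\,dr=-\infty$, then $\sigma=0$.} Determinacy versions of the gap theorems are due to Mitkovski and Poltoratski \cite{MP}. We include a proof of the version that we need.

\begin{lemma}\label{Levinson}
Let $\lambda$ be a probability measure with $\int_1^\infty r^{-2}\log\lambda((r,\infty))\,dr=-\infty$. If the Fourier transform of a probability measure $\lambda'$ agrees with that of $\lambda$ on some interval $[-\tau,\tau]$, $\tau>0$, then $\lambda'=\lambda$.
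\end{lemma}

\begin{proof}
For $N\ge2$, let $\eta$ be the probability measure with density proportional to $(\sin u/u)^{2N}$, where $u=\tau x/(2N)$. Its Fourier transform vanishes outside $[-\tau,\tau]$, so $\lambda*\eta=\lambda'*\eta$. The integral of $(\sin u/u)^{2N}$ over $|u|>2$ is at most $4^{1-N}$, and over $|u|\le1$ it is at least $2^{1-N}$. So with $s=4N/\tau$ we have $\eta(\{|x|>s\})\le2^{1-N}$, and
\[
\tfrac12\lambda'((3s,\infty))\le(\lambda*\eta)((2s,\infty))\le\lambda((s,\infty))+2^{1-N}.
\]
For large $r$, choose $N$ with $r/4\le s\le r/3$. Putting $W(r)=-\log\lambda((r/4,\infty))$ and $\delta=\tau\log2/16$, we obtain
\[
|\lambda-\lambda'|((r,\infty))\le7\exp\bigl(-\min(W(r),\delta r)\bigr).
\]
We claim that $\int^\infty r^{-2}\min(W(r),\delta r)\,dr=\infty$. This is the hypothesis if $W(r)\le\delta r$ for all large $r$. Otherwise $W(r_0)>\delta r_0$ for arbitrarily large $r_0$. Since $W$ is non-decreasing, each interval $[r_0,2r_0]$ then contributes at least $\delta/2$. Levinson's theorem now gives $\lambda=\lambda'$.
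\end{proof}

\end{document}
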